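\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,esint,enumitem}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\St}{\mathbb{S}^2}
\newcommand{\Ev}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ze}{\mathcal{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\Sol}{\mathscr{S}}
\newcommand{\Lp}{L^1_{\mathrm{pot}}}
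\newcommand{\ho}{\mathrm{hom}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\intercal}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}

\title[Micromagnetic energies under a single moment condition]{Stochastic homogenization of micromagnetic energies under a single moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the micromagnetic energy of a stationary ergodic composite, with symmetric and antisymmetric exchange, when the material parameters are neither bounded nor bounded away from zero. We prove almost sure $\Gamma$-convergence as soon as \emph{either} the exchange coefficient \emph{or} its inverse has finite expectation. The effective stiffness is given by a cell formula and may vanish or be infinite in some directions. If it is infinite in some direction we assume that the specimen is convex, and we show that this assumption cannot be omitted. The moment condition is optimal: every law on $(0,\infty)$ that violates it is the one-point law of a medium whose energies almost surely have no $\Gamma$-limit. For an integrable coefficient and a nondegenerate effective stiffness, the sphere can be replaced by any compact manifold. As an application, we show that in multilayers whose stiffness has infinite mean the minimizers of the effective exchange are helices, with no centering condition on the chirality.
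\end{abstract}

\maketitle

\section{Introduction}

In a ferromagnet without inversion symmetry, the Dzyaloshinskii--Moriya interaction (DMI) competes with the exchange energy and twists the magnetization into helices and skyrmions. In a composite, the strength of both interactions changes from grain to grain, and one would like to replace the mixture by a homogeneous material with the same macroscopic behavior. For a specimen $D\subset\R^3$ with a random microstructure of size $\e$, the energy of a magnetization $m\colon D\to\St$ is
\begin{equation}\label{eq:F}
\begin{split}
\F_\e(m)&=\frac12\int_D a^\e|\nabla m|^2\dd x+\int_D\kappa^\e\curl m\cdot m\dd x-\frac{\mu_0}2\int_D h_d[M^\e m\one_D]\cdot M^\e m\dd x\\
&\quad+\int_D\varphi^\e(x,m)\dd x-\mu_0\int_D h_a\cdot M^\e m\dd x\\
&=:\E_\e(m)+\mathcal K_\e(m)+\W_\e(m)+\A_\e(m)+\Ze_\e(m).
\end{split}
\end{equation}
The five terms are the exchange, DMI, magnetostatic, anisotropy and Zeeman energies. The exchange coefficient $a$, the DMI coefficient $\kappa$, the saturation magnetization $M$ and the anisotropy density $\varphi$ are stationary ergodic fields, and the superscript $\e$ denotes evaluation at $x/\e$. The field $h_a$ is applied from outside, $h_d$ is the stray field, and $\mu_0>0$ is a constant.

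Davoli, D'Elia and Ingmanns \cite{DDI} computed the almost sure $\Gamma$-limit of \eqref{eq:F} when all parameters are bounded, $a$ is bounded away from zero, and the randomness comes from a continuous dynamical system on a compact metric space. The aim of this paper is to determine how much integrability the result really needs.

We first recall the related literature. Periodic micromagnetic composites were studied in \cite{ADF,DDF}, the random Landau--Lifshitz--Gilbert equation in \cite{ABMN}, and periodic functionals on manifold-valued maps in \cite{BM}. All these works assume uniform bounds on the coefficients. For unconstrained maps, degenerate weights were treated by Neukamm, Sch\"affner and Schl\"omerkemper \cite{NSS} on lattices, and by Ruf and Ruf \cite{RR} and Ruf and Sch\"affner \cite{RS} in the continuum. For a quadratic energy these results require \emph{both} $\Ev[a]<\infty$ and $\Ev[1/a]<\infty$, and the examples in \cite{NSS,RR} show that the cell formula can degenerate if either condition fails. Recent extensions concern generalized Orlicz growth \cite{APS} and linear equations under a coarse-grained ellipticity assumption \cite{Lau}. For linear scalar problems it is known that a lower bound on $a$ can be dispensed with if one works in spaces built on the random measure $a\dd x$; see Zhikov and Piatnitski \cite{ZP}. We know of no homogenization result for manifold-valued maps under moment conditions, and of no general result under the sole assumption $\Ev[1/a]<\infty$.

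Our first result is that one of the two moments is enough. For $\xi,\eta\in\R^3$ let
\[
Q(\xi,\eta)=\inf\Big\{\Ev\Big[a\big|\zeta-\tfrac\kappa a\eta\big|^2\Big]:\ \zeta\text{ stationary, integrable and curl-free},\ \Ev[\zeta]=\xi\Big\}\in[0,\infty].
\]
The following is a simplified form of Theorem \ref{thm:main}.

\begin{thm}\label{thm:intro1}
Let $D$ be a bounded Lipschitz domain. Assume that $\kappa^2/a$, $M^2$ and $\max_{\St}|\varphi|$ have finite expectation, and that
\begin{equation}\label{eq:onemoment}
\Ev[a]<\infty\qquad\text{or}\qquad\Ev[1/a]<\infty .
\end{equation}
If $Q$ takes the value $+\infty$, which is possible only if $\Ev[a]=\infty$, assume also that $D$ is convex. Then, almost surely, $\F_\e$ $\Gamma$-converges in $L^2(D;\St)$ to a deterministic functional $\F_\ho$, whose exchange and DMI parts are determined by $Q$ and $\Ev[\kappa^2/a]$. If $\Ev[1/a]<\infty$, the family is also equi-coercive.
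\end{thm}

If $\Ev[a]<\infty$, the limit is given by the same corrector formulas as in \cite{DDI}. When one of the moments is infinite, new effective materials appear: there may be directions in which $m$ can jump at no cost, or directions along which $m$ must be constant.

It is natural to ask whether \eqref{eq:onemoment} can be removed altogether. Our second result, which follows from Theorems \ref{thm:main} and \ref{thm:sharp}, says that it cannot be weakened at all in terms of the law of $a$.

\begin{thm}\label{thm:intro2}
Let $D$ be a bounded convex domain and $\mu$ a probability measure on $(0,\infty)$. The energies $\E_\e$ $\Gamma$-converge almost surely for every stationary ergodic coefficient $a$ with one-point law $\mu$ if and only if $\int t\dd\mu<\infty$ or $\int t^{-1}\dd\mu<\infty$.
\end{thm}

We also show by examples that the convexity assumption cannot be omitted (Proposition \ref{prop:convex}), that the moment conditions on $\kappa$ and $M$ and the condition for equi-coerciveness are sharp (Remark \ref{rem:others}), and that Theorem \ref{thm:intro1} is false for circle-valued maps (Example \ref{ex:circle}). General compact targets are covered if $\Ev[a]<\infty$ and the effective stiffness is nondegenerate (Theorem \ref{thm:manifold}).

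The proof does not use two-scale convergence. The lower bound rests on a dual formula for $Q$, which is classical under stronger assumptions \cite{JKO}. We show that either condition in \eqref{eq:onemoment} rules out a duality gap, and we use the boundedness of $m$ in place of coercivity. For the upper bound, the usual ansatz $m+\e\phi(x/\e)\nabla m$ may have infinite energy when $a$ is not integrable. Instead we compose $m$ with approximate harmonic coordinates, which also preserves the constraint, and we average over translations of these coordinates. Several ingredients are borrowed. Harmonic coordinates go back to Kozlov \cite{Ko}, and composition with them is used in numerical homogenization \cite{AB}. Generic translations are a standard device for Sobolev maps \cite{HL}. We complete the square in the DMI term as in \cite{DDF,DDI}, truncate correctors by equi-integrability as in \cite{RS}, and use the averaged projection onto the sphere of Hardt, Kinderlehrer and Lin \cite{HKL}. The counterexamples superpose patterns of increasing size, as Barlow, Burdzy and Tim\'ar \cite{BBT} did to disprove a quenched invariance principle under moments of order less than one. The second counterexample uses the nonlocal effect of thin stiff fibers, known from high-contrast homogenization \cite{BB}.

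Section \ref{sec:setting} contains the assumptions and the precise statements. Correctors are constructed in Section \ref{sec:corr}. The exchange and DMI energies are analyzed in Section \ref{sec:exch}, and the proof of the main theorem is completed in Section \ref{sec:proof}. Section \ref{sec:sharp} contains the two counterexamples, and Section \ref{sec:layers} deals with multilayers.

\section{Setting and main results}\label{sec:setting}

\noindent\textbf{Notation.} The set $D\subset\R^3$ is always bounded, open and Lipschitz. We write $(\nabla u)_{ik}=\partial_iu_k$. For a positive definite $3\times3$ matrix $a$ and a matrix or column vector $X$ with three rows, we set $|X|_a^2=X:aX$. Note that $|XR|_a\le|X|_a|R|$. The ball of radius $r$ about $0$ is $B_r$. Limits as $\e\to0$ are taken along arbitrary sequences.

\subsection{Assumptions on the random medium}
Let $(\Omega,\Sigma,\Pb)$ be any probability space with a jointly measurable, measure-preserving and ergodic group action $(T_x)_{x\in\R^3}$. For a random variable $f$ we write $f^\e(x)=f(T_{x/\e}\omega)$, so that $f^1$ is its realization. We allow anisotropic coefficients, and assume the following.
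\begin{enumerate}[label=(P\arabic*)]
\item The random $3\times3$ matrix $a$ is symmetric and positive definite, and at least one of the following conditions holds:
\[
(\mathrm U)\quad\Ev|a|<\infty,\qquad\qquad(\mathrm L)\quad\Ev|a^{-1}|<\infty .
\]
\item The random $3\times3$ matrix $\kappa$ is such that $b:=a^{-1}\kappa$ satisfies $\Ev|b|_a^2<\infty$.
\item $M\in L^2(\Omega)$ and $h_a\in L^2(D;\R^3)$.
\item $\varphi\colon\Omega\times\St\to\R$ is measurable in $\omega$ and continuous in $s$, and $\Ev[\max_s|\varphi(\cdot,s)|]<\infty$.
\end{enumerate}
For scalar coefficients, (P2) reads $\Ev[\kappa^2/a]<\infty$.

Let $\M\subset\R^n$ be a compact $C^2$ submanifold without boundary and let $\chi\in C^1(\R^n;\R^{3\times n})$. We denote by $\pi_s$ the orthogonal projection onto the tangent space at $s\in\M$, and set $\chi_\tau(s)=\chi(s)\pi_s$. In micromagnetics, $\M=\St$ and $\chi(s)$ is the matrix with rows $e_i\times s$. In that case $\chi_\tau=\chi$ and $\curl m\cdot m=-\nabla m:\chi(m)$. We define
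\[
\G_\e(m)=\int_D\Big(\frac12|\nabla m|^2_{a^\e}-\nabla m:\kappa^\e\chi(m)\Big)\dd x
\]
if $m\in W^{1,1}(D;\M)$ and $\int_D|\nabla m|_{a^\e}^2\dd x<\infty$, and $\G_\e(m)=+\infty$ otherwise in $L^2(D;\M)$. We write $\E_\e$ for $\G_\e$ when $\kappa=0$. Since $\nabla m=\nabla m\,\pi_m$, we have
\begin{equation}\label{eq:square}
\G_\e(m)=\J_\e(m)-\frac12\int_D|b^\e\chi_\tau(m)|^2_{a^\e}\dd x,\qquad\J_\e(m):=\frac12\int_D|\nabla m-b^\e\chi_\tau(m)|_{a^\e}^2\dd x,
\end{equation}
where $\J_\e=+\infty$ outside $W^{1,1}$. The stray field is $h_d=-\LL$, where $\LL$ is the orthogonal projection of $L^2(\R^3;\R^3)$ onto the curl-free fields. Thus
\[
\F_\e=\G_\e+\W_\e+\A_\e+\Ze_\e,\qquad\W_\e(m)=\frac{\mu_0}2\|\LL(M^\e m\one_D)\|_{L^2(\R^3)}^2 .
\]

\subsection{The effective energy and the main results}
Let $\Lp$ be the closed subspace of $L^1(\Omega;\R^3)$ formed by the fields with mean zero whose realizations are almost surely curl-free. Set
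\begin{equation}\label{eq:Q}
Q(\xi,\eta)=\inf\big\{\Ev|\zeta-b\eta|_a^2:\ \zeta\in\xi+\Lp\big\},\qquad\xi,\eta\in\R^3,
\end{equation}
and, for matrices with three rows, $Q(X,X')=\sum_kQ(Xe_k,X'e_k)$. By Lemma \ref{lem:corr} below, the sets
\[
V=\{\xi:Q(\xi,0)<\infty\},\qquad N=\{\xi:Q(\xi,0)=0\}
\]
are subspaces, with $V=\R^3$ under (U) and $N=\{0\}$ under (L). Let $P_V$ and $P$ be the orthogonal projections onto $V$ and $N^\perp$. For $m\in L^2(D;\M)$ we define
\[
\J_\ho(m)=\frac12\int_DQ\big(P\nabla m,\chi_\tau(m)\big)\dd x
\]
if the distribution $P\nabla m$ belongs to $L^2(D)$, and $\J_\ho(m)=+\infty$ otherwise. Let $-\Theta_Me_i$ be the orthogonal projection of $Me_i$ onto $\Lp\cap L^2$ in $L^2(\Omega;\R^3)$. We set
\begin{align*}
\G_\ho(m)&=\J_\ho(m)-\frac12\int_D\chi_\tau(m):\Ev[b^\tr ab]\chi_\tau(m)\dd x,\\
\W_\ho(m)&=\frac{\mu_0}2\|\LL(\Ev[M]m\one_D)\|^2_{L^2(\R^3)}+\frac{\mu_0}2\int_Dm\cdot\Ev[\Theta_M^\tr\Theta_M]m\dd x,\\
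\A_\ho(m)&=\int_D\Ev[\varphi(\cdot,m(x))]\dd x,\qquad\Ze_\ho(m)=-\mu_0\Ev[M]\int_Dh_a\cdot m\dd x,
\end{align*}
and $\F_\ho=\G_\ho+\W_\ho+\A_\ho+\Ze_\ho$. We write $\E_\ho$ for $\G_\ho$ when $\kappa=0$.

\begin{thm}\label{thm:main}
Assume (P1)--(P4) and let $\M=\St$. If $V\ne\R^3$, assume that $D$ is convex. Then the following holds almost surely.
\begin{enumerate}[label=(\alph*)]
\item $\G_\e$ and $\F_\e$ $\Gamma$-converge to $\G_\ho$ and $\F_\ho$ in the strong topology of $L^2(D;\St)$.
\item Under (L), every sequence with $\sup_\e\F_\e(m_\e)<\infty$ has a subsequence that converges weakly in $W^{1,1}$ and strongly in $L^2$. In particular $\inf\F_\e\to\min\F_\ho$, and cluster points of almost minimizers minimize $\F_\ho$.
\end{enumerate}
\end{thm}

\begin{thm}[General targets]\label{thm:manifold}
Assume (P1) with (U), and (P2). Suppose that $N=\{0\}$, as is the case if (L) also holds. Then, for every $\M$ and $\chi$ as above, $\G_\e$ almost surely $\Gamma$-converges to $\G_\ho$ in $L^2(D;\M)$.
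\end{thm}

The next two statements concern scalar coefficients and $\M=\St$.

\begin{thm}[Failure without moments]\label{thm:sharp}
Let $\mu$ be a probability measure on $(0,\infty)$ with $\int t\dd\mu=\int t^{-1}\dd\mu=\infty$, let $D$ be given, and let $m_*(x)=(\cos x_1,\sin x_1,0)$. There is a stationary ergodic coefficient $a$ with law $\mu$ such that, almost surely,
\[
\Gamma\text{-}\liminf_{\e\to0}\E_\e(m_*)=0,\qquad\Gamma\text{-}\limsup_{\e\to0}\E_\e(m_*)=+\infty .
\]
\end{thm}

Since the last three terms of \eqref{eq:F} converge continuously (Section \ref{sec:proof}), for this medium and $\kappa=0$ the full energy has no $\Gamma$-limit either.

\begin{prop}[Failure without convexity]\label{prop:convex}
There are a stationary ergodic coefficient $a\ge1$, a Lipschitz domain $D$ and a Lipschitz map $m_*\colon D\to\St$ such that $\E_\ho(m_*)<\infty$, while $\Gamma\text{-}\limsup_{\e\to0}\E_\e(m_*)=+\infty$ almost surely.
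\end{prop}

\section{Ergodic averages and correctors}\label{sec:corr}

We use the ergodic theorem in the following form \cite[Lemma 4.1]{RR}: if $f\in L^1(\Omega)$, then almost surely $f^\e\rightharpoonup\Ev[f]$ weakly in $L^1(B)$ for every bounded measurable set $B$. In particular $f^\e$ is equi-integrable, and by Egorov's theorem
\begin{equation}\label{eq:erg}
\int_Df^\e g_\e\dd x\to\Ev[f]\int_Dg\dd x\quad\text{whenever $g_\e$ is bounded in $L^\infty(D)$ and $g_\e\to g$ in measure.}
\end{equation}
If $\zeta\in\xi+\Lp$ and $B$ is a ball, the Poincar\'e inequality and Rellich's theorem give, almost surely, functions $u_\e\in W^{1,1}(B)$ with
\begin{equation}\label{eq:prim}
\nabla u_\e=\zeta^\e,\qquad u_\e\to\xi\cdot x\quad\text{in }L^1(B).
\end{equation}
In the proofs of Theorems \ref{thm:main} and \ref{thm:manifold} we apply these facts to countably many random variables, chosen independently of the maps $m$. We discard the corresponding null sets without further mention.

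\subsection{Solenoidal fields}
Let $L^2_a$ be the Hilbert space of random vectors with $\|\zeta\|_a^2:=\Ev|\zeta|^2_a<\infty$. Let $\PP=L^2_a\cap\Lp$, and let $\Pi$ be the orthogonal projection of $L^2_a$ onto the closure of $\PP$. Smooth functions need not be dense in weighted Sobolev spaces, so part (ii) of the next lemma says more than that $a\theta$ is divergence-free.

\begin{lemma}\label{lem:sol}
\begin{enumerate}[label=(\roman*)]
\item If $\sigma\in L^1(\Omega;\R^3)$ and $\Ev[\sigma\cdot\zeta]=0$ for all bounded $\zeta\in\Lp$, then $\dv\sigma^1=0$ almost surely. Conversely, if $\sigma$ is bounded and $\dv\sigma^1=0$ almost surely, then $\Ev[\sigma\cdot\zeta]=0$ for all $\zeta\in\Lp$.
\item Let $\theta\in L^2_a$ with $\Pi\theta=0$, and let $\sigma=a\theta$. Almost surely, $\int\sigma^1\cdot\nabla v\dd y=0$ for all compactly supported $v\in W^{1,1}(\R^3)$ with $\int|\nabla v|_{a^1}^2\dd y<\infty$.
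\end{enumerate}
\end{lemma}

\begin{proof}
Given a bounded measurable map $\omega\mapsto v_\omega\in W_0^{1,1}(B_R)$, extend each $v_\omega$ by zero and set
\[
\zeta(\omega)=\int_{B_R}\nabla v_{T_{-y}\omega}(y)\dd y .
\]
By stationarity, $\zeta$ is integrable and has mean zero. Its realization $\zeta(T_x\omega)=\int\nabla v_{T_z\omega}(x-z)\dd z$ is a superposition of gradients, so $\zeta\in\Lp$. Jensen's inequality and stationarity give
\begin{equation}\label{eq:transfer}
\|\zeta\|_a^2\le|B_R|\,\Ev\int|\nabla v_\omega|_{a^1}^2\dd y,\qquad\Ev[\sigma\cdot\zeta]=\Ev\int\sigma^1\cdot\nabla v_\omega\dd y,
\end{equation}
the second formula being valid whenever its right-hand side converges absolutely.

(i) Take $v_\omega=g(\omega)v$ with $g\in L^\infty(\Omega)$ and $v\in C_c^\infty(B_R)$. Then $\zeta$ is bounded, and \eqref{eq:transfer} shows that $\int\sigma^1\cdot\nabla v\dd y=0$ almost surely. It suffices to do this for countably many $v$. For the converse, let $\psi\in C_c^\infty(B)$ and let $u_\e$ be as in \eqref{eq:prim} with $\xi=0$. Then
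\[
\Ev[\sigma\cdot\zeta]\int\psi\dd x=\lim_{\e\to0}\int\psi\,\sigma^\e\cdot\nabla u_\e\dd x=-\lim_{\e\to0}\int u_\e\,\sigma^\e\cdot\nabla\psi\dd x=0 .
\]

(ii) Fix $R\in\N$. Consider the set of pairs $(\omega,v)\in\Omega\times W_0^{1,1}(B_R)$ such that
\[
\int_{B_R}|\theta^1|^2_{a^1}\dd y<\infty,\qquad\int\big(|\nabla v|+|\nabla v|_{a^1}^2\big)\dd y\le1,\qquad\int\sigma^1\cdot\nabla v\dd y>0 .
\]
This set is product measurable. Indeed, after separating positive and negative parts and truncating the integrands, each integral is a monotone limit of functions that are measurable in $\omega$ and continuous in $v$.

We now use the measurable projection and selection theorems \cite[Theorems III.22, III.23]{CV}: a measurable subset of the product of a complete probability space and a Polish space has a measurable projection $\Omega_1$, and contains the graph of a measurable map defined on $\Omega_1$. We apply them to the completion of $\Pb$, remove a null set from $\Omega_1$ to make the selection $v_\omega$ $\Sigma$-measurable, and set $v_\omega=0$ outside $\Omega_1$. By \eqref{eq:transfer} and the Cauchy--Schwarz inequality, $\zeta\in\PP$ and
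\[
\Ev\int\sigma^1\cdot\nabla v_\omega\dd y=\Ev[a\theta\cdot\zeta]=0 .
\]
Hence $\Pb(\Omega_1)=0$. Since $R$ is arbitrary and $v$ can be multiplied by any real number, the claim follows.
\end{proof}

\subsection{Approximate correctors}

\begin{lemma}\label{lem:corr}
The sets $N\subset V$ are subspaces. The function $Q$ is a quadratic form on $V\times\R^3$, equals $+\infty$ elsewhere, and satisfies $Q(\xi,\eta)=Q(P\xi,\eta)$. We have $V=\R^3$ under (U) and $N=\{0\}$ under (L). Moreover, there are random $3\times3$ matrices $Z_j,Y_j$ such that, for all $\xi,\eta\in\R^3$,
\begin{equation}\label{eq:approx}
Z_j\xi\in(P_V\xi+\Lp)\cap L^2_a,\qquad Y_j\eta\in\PP,\qquad\|Z_j\xi+(Y_j-b)\eta\|_a^2\to Q(P_V\xi,\eta).
\end{equation}
\end{lemma}

\begin{proof}
By (P2), $b\eta\in L^2_a$. So $Q(\xi,\eta)$ is finite exactly when $\xi+\Lp$ meets $L^2_a$, which is a linear condition on $\xi$. Using a basis of $V$, choose a random matrix $Z_0$ with $Z_0\xi\in(P_V\xi+\Lp)\cap L^2_a$ for all $\xi$. For $\xi\in V$ the competitors of finite energy in \eqref{eq:Q} form the set $Z_0\xi+\PP$. Hence
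\begin{equation}\label{eq:Qproj}
Q(\xi,\eta)=\|(\Id-\Pi)(Z_0\xi-b\eta)\|_a^2\qquad\text{for }\xi\in V,
\end{equation}
which proves the first two assertions. Under (U) we can take $Z_0=\Id$. Under (L) we have $|\xi|^2\le(\Ev|\zeta|)^2\le\Ev|a^{-1}|\,\|\zeta\|_a^2$ for all $\zeta\in\xi+\Lp$, so $N=\{0\}$. Finally, we obtain $Z_0-Z_j$ and $Y_j$ by approximating the columns of $\Pi Z_0$ and $\Pi b$ with elements of $\PP$.
\end{proof}

\begin{remark}[Corrector formulas]
Under (U), set $\Theta_a=-\Pi\Id$ and $\Theta_\kappa=-\Pi b$, column by column. By \eqref{eq:Qproj} and Pythagoras' theorem, the density of $\G_\ho$ is
\[
\tfrac12X:\Ev[a-\Theta_a^\tr a\Theta_a]X-X:\Ev[\kappa-\Theta_a^\tr a\Theta_\kappa]\chi_\tau(m)-\tfrac12\chi_\tau(m):\Ev[\Theta_\kappa^\tr a\Theta_\kappa]\chi_\tau(m),
\]
where $X=P\nabla m$. This is the formula of \cite{DDI}. Under the assumptions of that paper, sequences of bounded energy are bounded in $H^1$, so strong $L^2$ convergence and weak $H^1$ convergence give the same $\Gamma$-limit. Thus Theorems \ref{thm:main} and \ref{thm:manifold} contain the $\Gamma$-convergence results of \cite{DDI}.
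\end{remark}

\section{The limit of the exchange and DMI energies}\label{sec:exch}

Throughout this section we assume (P1) and (P2). By \eqref{eq:erg}, the last term of $\G_\e$ in \eqref{eq:square} converges to the last term of $\G_\ho$ along every sequence that converges in $L^2(D;\M)$. It is therefore enough to study $\J_\e$.

\subsection{Dual description of the effective density}
We define the space of admissible fluxes by
\[
\Sol=\begin{cases}\{\sigma\in L^\infty(\Omega;\R^3):\Ev[\sigma\cdot\zeta]=0\text{ for all }\zeta\in\Lp\}&\text{if (L) holds},\\
\{a\theta:\theta\in L^2_a,\ \Pi\theta=0\}&\text{otherwise}.\end{cases}
\]
In both cases the random variables $\sigma$, $b^\tr\sigma$ and $\sigma\cdot a^{-1}\sigma$ are integrable for $\sigma\in\Sol$, by the Cauchy--Schwarz inequality. Set
\[
\ell_\sigma(\xi,\eta)=\Ev\big[2\sigma\cdot(\xi-b\eta)-\sigma\cdot a^{-1}\sigma\big].
\]

\begin{prop}[Absence of a duality gap]\label{prop:dual}
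We have $Q=\sup_{\sigma\in\Sol}\ell_\sigma$. Moreover, there is a sequence $(\sigma_j)_{j\ge0}$ in $\Sol$ such that $\sigma_0=0$, $Q=\sup_j\ell_{\sigma_j}$, and the vectors $\Ev[\sigma_j]$ span $N^\perp$.
\end{prop}

\begin{proof}
If $\zeta\in(\xi+\Lp)\cap L^2_a$ and $\sigma\in\Sol$, then $\Ev[\sigma\cdot(\zeta-\xi)]=0$. The pointwise inequality
\begin{equation}\label{eq:young}
|X|_a^2\ge2\sigma\cdot X-\sigma\cdot a^{-1}\sigma
\end{equation}
therefore gives $\ell_\sigma\le Q$.

If (L) fails, then (U) holds. In this case \eqref{eq:Qproj} shows that $\ell_\sigma(\xi,\eta)=Q(\xi,\eta)$ for $\sigma=a(\Id-\Pi)(\xi-b\eta)$.

Suppose now that (L) holds, and let $0<t<Q(\xi,\eta)$. The space $L^2_a$ embeds continuously into $L^1$. So the ball $\{\|\zeta\|_a^2\le t\}$ is a convex, weakly compact subset of $L^1$, and it does not meet the closed affine space $\xi-b\eta+\Lp$. By the Hahn--Banach theorem, some $\sigma\in L^\infty$ separates these two sets strictly. This $\sigma$ must annihilate $\Lp$, and
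\[
\alpha:=\Ev[\sigma\cdot(\xi-b\eta)]>\sqrt t\,\beta,\qquad\text{where }\beta:=\Ev[\sigma\cdot a^{-1}\sigma]^{1/2}>0 .
\]
The flux $\alpha\beta^{-2}\sigma$ gives the value $\alpha^2/\beta^2>t$. This proves the first assertion.

A supremum of continuous functions on $\R^6$ equals the supremum over a countable subfamily, by the Lindel\"of property. This yields $(\sigma_j)$. If $\xi$ is orthogonal to all $\Ev[\sigma_j]$, then $Q(\xi,0)=0$. Conversely, if $\xi\in N$, then $\ell_{\sigma_j}(t\xi,0)\le0$ for all $t\in\R$, so $\xi\cdot\Ev[\sigma_j]=0$.
\end{proof}

\subsection{The liminf inequality}

\begin{prop}\label{prop:liminf}
Almost surely, $\J_\ho(m)\le\liminf_{\e\to0}\J_\e(m_\e)$ whenever $m_\e\to m$ in $L^2(D;\M)$.
\end{prop}

\begin{proof}
We may assume that $\J_\e(m_\e)$ is bounded. Fix a component $k$ and set
\[
u_\e=m_\e\cdot e_k,\qquad\eta_\e=\chi_\tau(m_\e)e_k,\qquad X_\e=\nabla u_\e-b^\e\eta_\e .
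\]
The functions $u_\e$ and $\eta_\e$ are uniformly bounded, and they converge in measure to $u=m\cdot e_k$ and $\eta=\chi_\tau(m)e_k$. It suffices to show that $P\nabla u\in L^2(D)$ and
\begin{equation}\label{eq:goal}
\int_DQ(P\nabla u,\eta)\dd x\le\Lambda:=\liminf_{\e\to0}\int_D|X_\e|^2_{a^\e}\dd x .
\end{equation}

\step{Step 1: Testing with one flux.}
Let $\sigma=\sigma_j$ and $\psi\in C_c^\infty(D)$. We claim that $\int\sigma^\e\cdot\nabla(\psi u_\e)\dd x=0$. Under (L), this holds because $\sigma^\e$ is bounded and divergence-free, by Lemma \ref{lem:sol}(i). Otherwise $a^\e$ is locally integrable and $u_\e$ is bounded, so $\psi u_\e$ has finite energy and Lemma \ref{lem:sol}(ii) applies after rescaling. By \eqref{eq:erg}, it follows that
\begin{equation}\label{eq:divcurl}
\int_D\psi\,\sigma^\e\cdot X_\e\dd x\to-\int_Du\,\Ev[\sigma]\cdot\nabla\psi\dd x-\int_D\psi\,\Ev[b^\tr\sigma]\cdot\eta\dd x .
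\end{equation}
We apply \eqref{eq:young} with $\psi\sigma^\e$ in place of $\sigma$ and pass to the limit. This gives
\[
-2\int_Du\,\Ev[\sigma]\cdot\nabla\psi\dd x\le\Lambda+C_\sigma\qquad\text{whenever }\|\psi\|_{L^2}\le1 .
\]
Hence the derivative of $u$ in the direction $\Ev[\sigma_j]$ lies in $L^2(D)$ for every $j$. These directions span $N^\perp$, so $P\nabla u\in L^2(D)$.

\step{Step 2: Localization.}
Let $\psi_0,\dots,\psi_J\in C_c^\infty(D)$ be nonnegative with $\sum_j\psi_j\le1$. We multiply \eqref{eq:young} for $\sigma_j^\e$ by $\psi_j$ and sum over $j$. By \eqref{eq:divcurl} and Step 1,
\[
\Lambda\ge\sum_{j=0}^J\int_D\psi_j\,\ell_{\sigma_j}(P\nabla u,\eta)\dd x .
\]
Letting the $\psi_j$ tend almost everywhere to the indicator functions of a suitable measurable partition of $D$, we obtain $\Lambda\ge\int_D\max_{j\le J}\ell_{\sigma_j}(P\nabla u,\eta)\dd x$. The integrand is nonnegative because $\sigma_0=0$. Monotone convergence and Proposition \ref{prop:dual} give \eqref{eq:goal}.
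\end{proof}

\subsection{The limsup inequality}
Let $\J''$ be the $\Gamma$-$\limsup$ of $\J_\e$ in $L^2(D;\M)$. We first treat maps that are defined beyond $\overline D$.

\begin{prop}\label{prop:limsup}
Almost surely, $\J''(m)\le\J_\ho(m)$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item (U) holds, and $m\in H^1_\loc(U;\M)$ for some open set $U\supset\overline D$;
\item $m\in H^1_\loc(\R^3;\M)$, and $m$ is invariant under translations in $V^\perp$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (ii) set $U=\R^3$. Fix $j$, and let $Z=Z_j$ and $Y=Y_j$ be as in \eqref{eq:approx}. Define the $3\times6$ random matrix $H$ and the $6\times n$ matrix field $G\in L^2_\loc(U)$ by
\[
H=\begin{pmatrix}Z&Y-b\end{pmatrix},\qquad G=\begin{pmatrix}\nabla m\\\chi_\tau(m)\end{pmatrix}.
\]

\step{Step 1: Approximate harmonic coordinates.}
By \eqref{eq:prim} there are $\Phi_\e^0,\psi_\e^0\in W^{1,1}(D;\R^3)$ with $\nabla\Phi^0_\e=Z^\e$ and $\nabla\psi_\e^0=Y^\e$, such that $\Phi_\e^0\to P_Vx$ and $\psi^0_\e\to0$ in $L^1(D)$. Choose $\delta_\e\to0$ so slowly that the measure of
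\[
O_\e=\{x\in D:|\Phi_\e^0-P_Vx|+|\psi_\e^0|\ge\delta_\e\}
\]
tends to zero. Fix $t_1\in C_c^\infty(\R^3;\R^3)$ with $t_1(z)=z$ on $B_1$, and set $t_\delta(z)=\delta t_1(z/\delta)$. With $R$ such that $D\subset B_{R-1}$, define
\[
\psi_\e=t_{\delta_\e}(\psi^0_\e),\qquad\Phi_\e=\begin{cases}x+t_{\delta_\e}(\Phi_\e^0-x)&\text{in case (i)},\\t_R(\Phi_\e^0)&\text{in case (ii)}.\end{cases}
\]
Then $\psi_\e\to0$ uniformly and $\Phi_\e\to P_Vx$ in measure. For small $r$ and $\e$, the sets $\Phi_\e(D)+B_r$ lie in a fixed compact subset of $U$. Almost everywhere outside $O_\e$ we have $\nabla\Phi_\e=Z^\e$ and $\nabla\psi_\e=Y^\e$. On all of $D$,
\begin{equation}\label{eq:dom}
|\nabla\Phi_\e|_{a^\e}^2+|\nabla\psi_\e|_{a^\e}^2+|H^\e|^2_{a^\e}+|b^\e|_{a^\e}^2\le Cw^\e .
\end{equation}
Here $w=|Z|_a^2+|Y|_a^2+|b|_a^2$ in case (ii), and we add $|a|$ to this sum in case (i). In both cases $w\in L^1(\Omega)$.

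\step{Step 2: The competitors.}
For almost every $h\in B_r$, the map $m(\Phi_\e+h)$ belongs to $W^{1,1}(D;\M)$ and has gradient $\nabla\Phi_\e\,\nabla m(\Phi_\e+h)$. Indeed, if $m_l$ are mollifications of $m$, Fubini's theorem gives
\[
\int_{B_r}\int_D(1+|\nabla\Phi_\e|)\big(|m_l-m|+|\nabla m_l-\nabla m|\big)(\Phi_\e+h)\dd x\dd h\to0\qquad\text{as }l\to\infty .
\]
So, along a subsequence, $m_l(\Phi_\e+h)$ converges in $W^{1,1}(D)$ for almost every $h$.

Let $\pi_\M$ be the nearest point projection onto $\M$, and let $\Psi(s,z)=\pi_\M(s+\chi(s)^\tr z)$. This map is of class $C^1$ near $\M\times\{0\}$, and for $s\in\M$
\[
\Psi(s,0)=s,\qquad\nabla_s\Psi(s,0)=\pi_s,\qquad\nabla_z\Psi(s,0)=\chi_\tau(s).
\]
For small $\e$ we define the $\M$-valued maps $m_\e^h=\Psi(m(\Phi_\e+h),\psi_\e)$. Their gradients are
\[
\nabla m_\e^h=\nabla\Phi_\e\,\nabla m(\Phi_\e+h)\,\nabla_s\Psi+\nabla\psi_\e\,\nabla_z\Psi .
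\]
We use $\nabla m\,\pi_m=\nabla m$, the uniform convergence $\psi_\e\to0$ and \eqref{eq:dom} to obtain
\begin{equation}\label{eq:err}
\big|\nabla m_\e^h-b^\e\chi_\tau(m_\e^h)-H^\e G(\Phi_\e+h)\big|_{a^\e}^2\le\big(o(1)+C\one_{O_\e}\big)w^\e\big(1+|\nabla m|^2(\Phi_\e+h)\big),
\end{equation}
where $o(1)$ is uniform in $x$ and $h$.

\step{Step 3: Averaging over $h$.}
The function $\Xi_r(y)=\fint_{B_r}(GG^\tr)(y+h)\dd h$ is continuous. It is therefore bounded on the range of $\Phi_\e$, uniformly in $\e$. By \eqref{eq:erg}, the right-hand side of \eqref{eq:err}, averaged over $h$ and integrated over $D$, tends to zero. Again by \eqref{eq:erg},
\[
\fint_{B_r}\int_D|H^\e G(\Phi_\e+h)|^2_{a^\e}\dd x\dd h=\int_D(H^\tr aH)^\e:\Xi_r(\Phi_\e)\dd x\to\int_D\Ev[H^\tr aH]:\Xi_r(x)\dd x .
\]
Here we used that $\Xi_r(P_Vx)=\Xi_r(x)$, which holds in both cases. In the same way,
\[
\fint_{B_r}\|m_\e^h-m\|_{L^2(D)}^2\dd h\to\rho(r):=\fint_{B_r}\|m(\cdot+h)-m\|^2_{L^2(D)}\dd h .
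\]
An infimum is at most an average. Hence, for every $\lambda>0$,
\[
\limsup_{\e\to0}\inf_{v\in L^2(D;\M)}\big\{\J_\e(v)+\lambda\|v-m\|_{L^2}^2\big\}\le\frac12\int_D\Ev[H^\tr aH]:\Xi_r\dd x+\lambda\rho(r).
\]
As $r\to0$ we have $\rho(r)\to0$ and $\Xi_r\to GG^\tr$ in $L^1(D)$. We then let $j\to\infty$. Since the columns of $\nabla m$ lie in $V$, \eqref{eq:approx} shows that the right-hand side tends to $\J_\ho(m)$. The resulting inequality remains true if $\lambda=\lambda_\e\to\infty$ slowly enough. Almost minimizers of the left-hand side then form a recovery sequence.
\end{proof}

\begin{lemma}[Density]\label{lem:dense}
Let $\J_\ho(m)<\infty$. In the setting of Theorem \ref{thm:manifold} there are maps $m_j$ as in Proposition \ref{prop:limsup}(i), and in the setting of Theorem \ref{thm:main} there are maps $m_j$ as in Proposition \ref{prop:limsup}(ii), such that $m_j\to m$ and $P\nabla m_j\to P\nabla m$ in $L^2(D)$.
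\end{lemma}

\begin{proof}
Since $D$ is Lipschitz, we can choose finitely many nonnegative $\gamma_i\in C_c^\infty(\R^3)$ and vectors $n_i$ with the following properties. First, $\sum_i\gamma_i\le1$, with equality near $\overline D$. Second, $x+tn_i\in D$ for all small $t>0$ and all $x\in\overline D$ near the support of $\gamma_i$.

\step{Step 1: General targets.}
In the setting of Theorem \ref{thm:manifold}, $m\in H^1(D;\M)$. For small $t>0$ the map $x\mapsto x+t\sum_i\gamma_i(x)n_i$ is a diffeomorphism of $\R^3$. It sends $\overline D$ into $D$, as one sees by adding the terms one at a time. The composition of $m$ with this map is of class $H^1$ near $\overline D$, and it converges to $m$ in $H^1(D)$ as $t\to0$.

\step{Step 2: Approximation without the constraint.}
Now let $\M=\St$. We construct smooth maps $u_j\colon\R^3\to\overline{B_1}$, invariant under translations in $V^\perp$, such that $u_j\to m$ and $P\nabla u_j\to P\nabla m$ in $L^2(D)$.

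If $V=\R^3$, we take $\sum_i\gamma_i\,m^\delta(\cdot+tn_i)$, where $m^\delta$ is a mollification of $m\one_D$, and let $\delta\to0$ and then $t\to0$. The terms containing $\nabla\gamma_i$ vanish in the limit because $\sum_i\nabla\gamma_i=0$ on $D$.

If $V\ne\R^3$, then (L) holds. So $m\in H^1(D)$, the columns of $\nabla m$ lie in $V$, and $D$ is convex. By dilating about a point of $D$ and mollifying, we approximate $m$ in $H^1(D)$ by smooth $\overline{B_1}$-valued maps on convex neighborhoods of $\overline D$, whose derivatives along $V^\perp$ vanish. By convexity, each such map has the form $f(P_Vx)$. It remains to multiply $f$ by a cutoff function on $V$ that equals $1$ on $P_V\overline D$.

\step{Step 3: Projection onto the sphere.}
We follow \cite{HKL}. For $y\in B_{1/4}$ and $z\ne y$, let $p_y(z)$ be the point where the ray from $y$ through $z$ meets $\St$. Then $p_y$ is the identity on $\St$, and $|\mathrm D^kp_y(z)|\le C|z-y|^{-k}$ for $k=1,2$. By Sard's theorem, almost every $y$ is a regular value of $u_j$. For such $y$, the map $p_y\circ u_j$ has only isolated singularities $x_0$, near which its gradient is $O(|x-x_0|^{-1})$. Hence it belongs to $H^1_\loc(\R^3;\St)$. It is invariant under translations in $V^\perp$, and $|p_y(u_j)-m|\le C|u_j-m|$.

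Let $e\in N^\perp$. Since $\partial_em\cdot m=0$, we have $\mathrm Dp_y(m)\partial_em=\partial_em$. Let $D_j=\{x\in D:|u_j-m|>1/2\}$. Then
\[
|\partial_e(p_y\circ u_j)-\partial_em|\le\begin{cases}C|\partial_eu_j-\partial_em|+C|u_j-m||\partial_em|&\text{on }D\setminus D_j,\\C|u_j-y|^{-1}|\partial_eu_j|+|\partial_em|&\text{on }D_j.\end{cases}
\]
The integral $\int_{B_{1/4}}|z-y|^{-2}\dd y$ is bounded uniformly in $z\in\R^3$. Also $|D_j|\to0$, and $|\partial_eu_j|^2$ is equi-integrable. It follows that
\[
\int_{B_{1/4}}\|P\nabla(p_y\circ u_j)-P\nabla m\|^2_{L^2(D)}\dd y\to0 .
\]
We conclude by setting $m_j=p_{y_j}\circ u_j$ for suitable regular values $y_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:manifold}, and of Theorem \ref{thm:main}(a) for $\G_\e$]
Let $\J_\ho(m)<\infty$, and take $m_j$ from Lemma \ref{lem:dense}. Since $Q$ is a quadratic form on $V\times\R^3$, we have $\J_\ho(m_j)\to\J_\ho(m)$. The functional $\J''$ is lower semicontinuous, so Proposition \ref{prop:limsup} gives $\J''(m)\le\J_\ho(m)$. Together with Proposition \ref{prop:liminf} and \eqref{eq:square}, this proves both statements.
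\end{proof}

\section{Proof of the main result}\label{sec:proof}

In Subsections \ref{sub:stray} and \ref{sub:aniso} we use only (P3) and (P4), and we fix a sequence $m_\e\to m$ in $L^2(D;\St)$.

\subsection{The stray field}\label{sub:stray}
We show that $\W_\e(m_\e)\to\W_\ho(m)$. Suppose that $f_\e\rightharpoonup0$ in $L^2(\R^3;\R^3)$, with supports in $\overline D$. Then the Fourier transforms $\hat f_\e$ are uniformly bounded and tend to zero pointwise. For every $R>0$,
\[
\|\LL f_\e\|^2_{L^2}\le\int_{B_R}|\hat f_\e|^2+R^{-2}\|\dv f_\e\|_{L^2}^2,\qquad\|f_\e-\LL f_\e\|^2_{L^2}\le\int_{B_R}|\hat f_\e|^2+R^{-2}\|\curl f_\e\|_{L^2}^2 .
\]
Hence $\LL f_\e\to0$ in $L^2$ if $\dv f_\e$ is bounded in $L^2$, and $f_\e-\LL f_\e\to0$ in $L^2$ if $\curl f_\e$ is bounded in $L^2$.

Let $S=(M-\Ev[M])\Id+\Theta_M$. The columns of $S$ and $\Theta_M$ are square integrable and have mean zero. Those of $\Theta_M$ are curl-free, and those of $S$ are divergence-free by Lemma \ref{lem:sol}(i). For $v\in C_c^\infty(D;\R^3)$ we apply the observation above to $S^\e v$ and $\Theta_M^\e v$. This gives
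\[
\LL(M^\e v)=\LL(\Ev[M]v)-\Theta_M^\e v+o(1)\qquad\text{in }L^2(\R^3).
\]
Since $\Theta_M^\e v\rightharpoonup0$, the ergodic theorem yields $\W_\e(v)\to\W_\ho(v)$, where both functionals are extended to $\R^3$-valued maps by the same formulas. Moreover, by \eqref{eq:erg},
\[
\|\LL(M^\e(m_\e\one_D-v))\|^2_{L^2}\le\int_D(M^2)^\e|m_\e-v|^2\dd x\to\Ev[M^2]\,\|m-v\|^2_{L^2(D)} .
\]
The claim follows by letting $v\to m$ in $L^2(D)$.

\subsection{The anisotropy and Zeeman energies}\label{sub:aniso}
Using finer and finer continuous partitions of unity on $\St$, we approximate $\varphi$ by finite sums $\varphi_l(\omega,s)=\sum_i\gamma_{l,i}(s)\varphi(\omega,s_{l,i})$. By (P4) and dominated convergence, $\Ev[\max_s|\varphi-\varphi_l|]\to0$. Applying \eqref{eq:erg} to each term of $\varphi_l$ and to $\max_s|\varphi-\varphi_l|$, we obtain $\A_\e(m_\e)\to\A_\ho(m)$.

The fields $M^\e m_\e$ are bounded in $L^2(D)$, and by \eqref{eq:erg} they converge weakly to $\Ev[M]m$. Hence $\Ze_\e(m_\e)\to\Ze_\ho(m)$.

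\subsection{Equi-coerciveness and conclusion}
The terms $\W_\e$, $\A_\e$ and $\Ze_\e$ converge along every convergent sequence. So the $\Gamma$-convergence of $\G_\e$ implies that of $\F_\e$, which proves Theorem \ref{thm:main}(a).

For (b), the ergodic theorem shows that $\F_\e-\J_\e$ is bounded on the domain of $\J_\e$, uniformly for small $\e$. If $\F_\e(m_\e)\le C$, then $\int_D|\nabla m_\e|^2_{a^\e}\dd x\le C$ by (P2). Therefore, for every measurable set $O\subset D$,
\[
\int_O|\nabla m_\e|\dd x\le C\Big(\int_O|a^{-1}|^\e\dd x\Big)^{1/2}.
\]
Under (L), the gradients are thus equi-integrable. A subsequence converges weakly in $W^{1,1}(D)$ and, since $|m_\e|=1$, strongly in $L^2(D)$. The infima are bounded from above by the energy of a constant map. The remaining assertions are the standard consequences of $\Gamma$-convergence and compactness. This completes the proof of Theorem \ref{thm:main}.\qed

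\section{Optimality of the assumptions}\label{sec:sharp}

In both constructions, $\Omega$ is a countable product of tori with its Haar measure, and $T_x$ translates the $k$-th factor at speed $1/L_k$. We always choose the numbers $1/L_k$ to be linearly independent over $\mathbb Q$, which is compatible with taking each $L_k$ as large as we wish. Then no nontrivial character is invariant, so the action is ergodic. It is also a continuous action on a compact metric space, as required in \cite{DDI}.

\subsection{Media without a homogenized energy}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We superpose stiff layers parallel to $e_1$ and soft layers orthogonal to $e_1$, on alternating scales.

\step{Step 1: The medium.}
Both tail integrals of $\mu$ diverge. We can therefore partition $(0,\infty)$ into intervals $I_0,I_1,\dots$, each relatively compact in $(0,\infty)$, such that $p_k:=\mu(I_k)>0$ and
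\[
\int_{I_k}t\dd\mu\ge k\quad\text{for odd }k,\qquad\int_{I_k}t^{-1}\dd\mu\ge k\quad\text{for even }k .
\]
Let $q_k=p_k/(p_0+\dots+p_k)$. Then $q_0=1$, $q_k\ge p_k$, $\sum_kq_k<\infty$, and $q_k\prod_{j>k}(1-q_j)=p_k$. Choose measurable functions $g_k\colon[0,q_k)\to I_k$ that map the normalized Lebesgue measure to $\mu|_{I_k}/p_k$.

Let $\Omega=(\R/\mathbb Z)^{\N_0}$, with coordinates $\omega_k\in[0,1)$. Set $(T_x\omega)_k=\omega_k+x_2/L_k$ for odd $k$, and $(T_x\omega)_k=\omega_k+x_1/L_k$ for even $k$. Define $a(\omega)=g_k(\omega_k)$, where $k$ is the largest index with $\omega_k<q_k$. This index exists almost surely by the Borel--Cantelli lemma, and it equals $k$ with probability $p_k$. Hence $a$ has law $\mu$.

Define $a_K$ in the same way, using only the indices $k\le K$. It is bounded from above and away from zero, and its realizations involve only $L_0,\dots,L_K$. Let $Q_K$, $\E^K_\e$ and $\E_\ho^K$ be the corresponding objects.

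\step{Step 2: The effective stiffness of $a_K$.}
Let $K$ be odd. The bounded field $\sigma=\xi_1g_K(\omega_K)\one_{\{\omega_K<q_K\}}e_1$ has realizations that depend only on $x_2$, so it is divergence-free. By Lemma \ref{lem:sol}(i) and Proposition \ref{prop:dual},
\[
Q_K(\xi,0)\ge\ell_\sigma(\xi,0)=\xi_1^2\,\frac{q_K}{p_K}\int_{I_K}t\dd\mu\ge K\xi_1^2 .
\]
Let $K\ge2$ be even, and set $f=g_K(\omega_K)^{-1}\one_{\{\omega_K<q_K\}}$. Its realizations depend only on $x_1$, and $\Ev[f]\ge K$. Testing \eqref{eq:Q} with $fe_1/\Ev[f]$ gives $Q_K(e_1,0)\le1/\Ev[f]\le1/K$.

Now consider
\[
\beta_K(\e)=\inf_m\big\{\E_\e^K(m)+K\|m-m_*\|_{L^2}^2\big\}.
\]
This is a random variable, because the infimum can be taken over a countable dense subset of $H^1(D;\St)$. By Theorem \ref{thm:main}, $\beta_K(\e)$ converges almost surely to $\beta_K:=\min_m\{\E^K_\ho(m)+K\|m-m_*\|^2_{L^2}\}$. The bounds on $Q_K$ give
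\[
\beta_K\le\frac{|D|}{2K}\quad\text{for even }K\ge2,\qquad\beta_K\ge cK\quad\text{for odd }K,
\]
where $c=\inf_m\{\frac12\|\partial_1m\|_{L^2}^2+\|m-m_*\|_{L^2}^2\}$. This constant is positive because $\partial_1m_*\ne0$.

\step{Step 3: Choice of the scales.}
Let $D\subset B_R$, and fix $L_0$, $L_1$ and $\e_0=1$. Given $L_0,\dots,L_K$ with $K\ge1$, choose $\e_K\le\e_{K-1}/2$ such that
\[
\Pb\big(|\beta_K(\e_K)-\beta_K|>1/K\big)\le2^{-K}.
\]
Then choose $L_{K+1}\ge2^{K+1}R/\e_K$. The probability that $(T_x\omega)_{K+1}<q_{K+1}$ for some $x\in B_{R/\e_K}$ is at most $q_{K+1}+2^{-K}$, which is summable. By the Borel--Cantelli lemma, almost surely for all large $K$,
\[
\E_{\e_K}=\E_{\e_K}^K\qquad\text{and}\qquad|\beta_K(\e_K)-\beta_K|\le1/K .
\]
For even $K$, almost minimizers of $\beta_K(\e_K)$ converge to $m_*$ and their energies tend to zero. For odd $K$, every sequence $m_K\to m_*$ satisfies
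\[
\E_{\e_K}(m_K)\ge K\big(c-\|m_K-m_*\|^2_{L^2}\big)-1/K\to\infty .\qedhere
\]
\end{proof}

\subsection{Nonconvex specimens}

\begin{proof}[Proof of Proposition \ref{prop:convex}]
We insert stiff wires that join the two arms of a U-shaped specimen, and that are too thin to make $Q(e_1,0)$ infinite.

\step{Step 1: The geometry.}
Let $D=\big((0,3)^2\setminus([1,3]\times[1,2])\big)\times(0,1)$. Let $m_*=(\cos\vartheta,\sin\vartheta,0)$, where $\vartheta=\pi\min\{(x_1-1)_+,1\}$ for $x_2>2$ and $\vartheta=0$ for $x_2\le2$. This map is Lipschitz on $D$, and $\partial_2m_*=\partial_3m_*=0$. In the region $x_1>2$ it equals $e_1$ on one arm and $-e_1$ on the other.

Let $S\subset D$ consist of two closed squares $S_\pm$ in the plane $\{x_1=5/2\}$, one in each arm, and a polygonal arc joining them. Denote by $S^r$ the open $r$-neighborhood of $S$, and fix $\rho<1/4$ with $S^{2\rho}\subset D$.

For every $r>0$ there is $\theta\in C_c^\infty(S^r;[0,1])$, equal to $1$ near $S$, such that $g=(5/2-x_1)\theta$ has arbitrarily small $\|\nabla g\|_{L^2}$. To see this, take $\theta=1-(1-\theta')(1-\theta'')$. Here $\theta'$ is a cutoff at a small distance $\delta$ from the squares, where $|5/2-x_1|\le\delta$. The function $\theta''$ is a logarithmic cutoff around the arc, which has zero capacity.

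\step{Step 2: The medium.}
Regard $S$ as a subset of $\mathbb T=\R^3/10\mathbb Z^3$. Let $\Omega=\mathbb T^{\N}$ and $(T_x\omega)_k=\omega_k+x/L_k$. Starting from $\phi_0=0$, $\zeta_0=0$ and $L_0=1$, we choose inductively a radius $r_k<\rho$, functions $\theta_k,g_k$ as in Step 1 with $r=r_k$, and $L_k\ge5L_{k-1}/r_k$. We set
\[
\phi_k=(1-\theta_k)\phi_{k-1}+L_kg_k,\qquad\zeta_k=(1-\theta_k)\zeta_{k-1}-L_k^{-1}\phi_{k-1}\nabla\theta_k+\nabla g_k,
\]
where $\theta_k$, $g_k$ and their gradients are evaluated at $\omega_k$. Both random variables are bounded and $\nabla\phi_k^1=\zeta_k^1$, so $\zeta_k\in\Lp$. Taking first $r_k$ small, then $\|\nabla g_k\|_{L^2}$ small, and then $L_k$ large, we ensure that
\[
\Pb(\omega_k\in S^{2r_k})\le2^{-k},\qquad\|\zeta_k-\zeta_{k-1}\|_{L^2(\Omega)}\le2^{-k}.
\]
Thus $\zeta_k$ converges in $L^2(\Omega)$ to some $\zeta\in\Lp$.

Let $U_k\supset S$ be a connected Lipschitz open set on which $\theta_k=1$. By the Poincar\'e and trace inequalities there is $C_k\ge1$ with
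\begin{equation}\label{eq:wire}
\min_{c\in\R^3}\|u-c\|^2_{L^2(S_+\cup S_-)}\le C_k\|\nabla u\|_{L^2(U_k)}^2\qquad\text{for all }u\in H^1(U_k;\R^3).
\end{equation}
Define $a(\omega)=kC_k$ if $\omega_k\in U_k$ and $\omega_j\notin S^{r_j}$ for all $j>k$. If there is no such $k$, set $a(\omega)=1$. In the first case $\zeta=\zeta_k=-e_1$. Therefore $Q(e_1,0)\le\Ev|e_1+\zeta|^2<\infty$, and $\E_\ho(m_*)<\infty$.

\step{Step 3: There is no recovery sequence.}
Let $\e_k=1/L_k$. For $x\in D$ and $j>k$, the point $(T_{x/\e_k}\omega)_j$ lies within distance $r_j$ of $\omega_j$. By the two Borel--Cantelli lemmas, almost surely $\omega_j\notin S^{2r_j}$ for all large $j$, and $|\omega_k|<\rho$ for infinitely many $k$. For large $k$ of this kind, $a^{\e_k}=kC_k$ on $U_k-\omega_k\subset D$.

Suppose that, along these $k$, there are maps $m_k\to m_*$ in $L^2$ with $\E_{\e_k}(m_k)\le C$. By \eqref{eq:wire}, $m_k$ is within $Ck^{-1/2}$ of a single constant in $L^2((S_+\cup S_-)-\omega_k)$. On the other hand, $m_k$ is bounded in $H^1(D)$ because $a\ge1$. The trace inequality $\|u\|^2_{L^2(S_\pm-\omega_k)}\le C\|u\|_{L^2(D)}\|u\|_{H^1(D)}$ then shows that $m_k-m_*\to0$ in $L^2$ on both translated squares. This is a contradiction, since $m_*=e_1$ on one of them and $m_*=-e_1$ on the other.
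\end{proof}

\section{Multilayers}\label{sec:layers}

In this section $a$ and $\kappa$ are scalar, so that $b=\kappa/a$, and $T_x=T_{x_3e_3}$. Every joint law of the parameters is realized by such a medium, for instance by independent layers of unit thickness with a uniformly distributed shift. We write $\xi=(\xi',\xi_3)$.

\begin{prop}\label{prop:layers}
Under (P1) and (P2),
\begin{equation}\label{eq:layers}
Q(\xi,\eta)=\Ev\big[a|\xi'-b\eta'|^2\big]+\frac{(\xi_3-\Ev[b]\eta_3)^2}{\Ev[1/a]},
\end{equation}
where the last term is absent if $\Ev[1/a]=\infty$.

Suppose in addition that $\Ev[a]=\infty$, that $D$ is convex, that $\kappa\not\equiv0$ and that $\M=\St$. Then the minimizers of $\G_\ho$ are exactly the helices
\[
m(x)=(\cos\vartheta(x_3),\sin\vartheta(x_3),0),\qquad\vartheta(t)=\vartheta_0+\Ev[\kappa/a]\,t,\quad\vartheta_0\in\R .
\]
\end{prop}

For bounded coefficients, the analogous description of the minimizers in \cite{DDF,DDI} assumes that $\Ev[\kappa]=0$. No such condition is needed here.

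\begin{proof}
A curl-free field that depends only on $x_3$ has constant first two components. By ergodicity, $\Lp=\{ge_3:g\in L^1(\Omega),\ \Ev[g]=0\}$. It remains to minimize $\Ev[a(g-b\eta_3)^2]$ subject to $\Ev[g]=\xi_3$. If $\Ev[1/a]<\infty$, the Cauchy--Schwarz inequality gives the last term of \eqref{eq:layers}, with equality when $g-b\eta_3$ is a multiple of $1/a$. Otherwise we take $g=b\eta_3\one_{\{|b|\le k\}}+c\,a^{-1}\one_{\{a>1/l\}}$, with $c$ fixed by the constraint. Letting $l\to\infty$ and then $k\to\infty$ shows that the infimum is zero.

If $\Ev[a]=\infty$, then (L) holds and $V=\R e_3$. So $\G_\ho(m)$ is finite only if $m\in H^1$ depends on $x_3$ alone, and in that case
\[
\G_\ho(m)=\frac12\int_D\Big(\frac{|\partial_3m-\Ev[b]\,e_3\times m|^2}{\Ev[1/a]}-\Ev[\kappa^2/a]\,(m_1^2+m_2^2)\Big)\dd x\ge-\frac{|D|}2\Ev[\kappa^2/a].
\]
Equality holds exactly when $m_3=0$ and $\partial_3m=\Ev[b]\,e_3\times m$.
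\end{proof}

\begin{remark}[Sharpness of the other moment conditions]\label{rem:others}
Multilayers show that the remaining conditions on $a$, $\kappa$ and $M$ cannot be weakened.
\begin{enumerate}[label=(\roman*)]
\item If $\Ev[a]<\infty=\Ev[1/a]$, then $N=\R e_3$. The limit $\F_\ho$ is then bounded on the maps $(\cos jx_3,\sin jx_3,0)$, $j\in\N$, which have no subsequence converging in $L^2$. So Theorem \ref{thm:main}(b) fails.
\item If $\Ev[\kappa^2/a]=\infty$, take $m_\e=(\cos\vartheta_\e(x_3),\sin\vartheta_\e(x_3),0)$ with $\vartheta_\e'=(b\one_{\{a+|b|\le k\}})^\e$. Then $\G_\e(m_\e)\to-\frac12|D|\,\Ev[\kappa^2a^{-1}\one_{\{a+|b|\le k\}}]$. Since $k$ is arbitrary, $\inf\G_\e\to-\infty$.
\item Here $\Theta_M=-(M-\Ev[M])\,e_3\otimes e_3$. So the coefficient of $\frac{\mu_0}2m_3^2$ in $\W_\ho$ is the variance of $M$, which is finite only if $M\in L^2(\Omega)$.
\end{enumerate}
\end{remark}

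\begin{example}[The circle as a target]\label{ex:circle}
The condition $N=\{0\}$ cannot be dropped from Theorem \ref{thm:manifold}. Let $\M=\mathbb S^1$ and $\kappa=0$, and take independent unit layers with $a\le1$ and $\Ev[1/a]=\infty$. Let $D=\{1<|x'|<2\}\times(-1,1)$. Set $m_*=x'/|x'|$ for $x_3>0$ and $m_*=e_1$ for $x_3<0$. Then $N=\R e_3$ and $\E_\ho(m_*)<\infty$.

Only finitely many layers meet $D$, so every map $m$ with $\E_\e(m)<\infty$ lies in $H^1(D;\mathbb S^1)$. For such a map the field $m_1\nabla m_2-m_2\nabla m_1$ is curl-free. Hence $m$ has the same degree on almost every horizontal circle in $D$ centered on the $x_3$-axis.

Suppose that $m_\e\to m_*$ in $L^2$ with bounded energy, and choose $c>0$ with $\Pb(a\ge c)>0$. By the ergodic theorem, the layers where $a^\e\ge c$ fill a fixed fraction of each half of $D$. By Fubini's theorem, each half then contains a set of circles of positive measure on which $m_\e$ is bounded in $H^1$ and close to $m_*$ in $L^2$, hence uniformly close to $m_*$. For small $\e$ the degree of $m_\e$ would thus be both $1$ and $0$. Therefore $\Gamma\text{-}\lim_{\e\to0}\E_\e(m_*)=+\infty$.
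\end{example}

\begin{thebibliography}{99}
\bibitem{AB} G. Allaire, R. Brizzi, A multiscale finite element method for numerical homogenization, \emph{Multiscale Model. Simul.} 4 (2005).
\bibitem{ABMN} F. Alouges, A. de Bouard, B. Merlet, L. Nicolas, Stochastic homogenization of the Landau--Lifshitz--Gilbert equation, arXiv:1902.05743.
\bibitem{ADF} F. Alouges, G. Di Fratta, Homogenization of composite ferromagnetic materials, \emph{Proc. R. Soc. A} 471 (2015).
\bibitem{APS} D. Aruta, F. Prinari, F. Solombrino, Stochastic homogenization of nonconvex unbounded integral functionals with generalized Orlicz growth, arXiv:2603.29465.
\bibitem{BM} J.-F. Babadjian, V. Millot, Homogenization of variational problems in manifold valued Sobolev spaces, arXiv:0712.1781.
\bibitem{BBT} M. Barlow, K. Burdzy, \'A. Tim\'ar, Comparison of quenched and annealed invariance principles for random conductance model, arXiv:1304.3498.
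\bibitem{BB} M. Bellieud, G. Bouchitt\'e, Homogenization of elliptic problems in a fiber reinforced structure. Non local effects, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 26 (1998).
\bibitem{CV} C. Castaing, M. Valadier, \emph{Convex Analysis and Measurable Multifunctions}, Lecture Notes in Math. 580, Springer, 1977.
\bibitem{DDI} E. Davoli, L. D'Elia, J. Ingmanns, Stochastic homogenization of micromagnetic energies and emergence of magnetic skyrmions, arXiv:2306.05151.
\bibitem{DDF} E. Davoli, G. Di Fratta, Homogenization of chiral magnetic materials: a mathematical evidence of Dzyaloshinskii's predictions on helical structures, \emph{J. Nonlinear Sci.} 30 (2020).
\bibitem{HL} F. Hang, F.-H. Lin, Topology of Sobolev mappings, II, \emph{Acta Math.} 191 (2003).
\bibitem{HKL} R. Hardt, D. Kinderlehrer, F.-H. Lin, Existence and partial regularity of static liquid crystal configurations, \emph{Comm. Math. Phys.} 105 (1986).
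\bibitem{JKO} V. V. Jikov, S. M. Kozlov, O. A. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.
\bibitem{Ko} S. M. Kozlov, The method of averaging and walks in inhomogeneous environments, \emph{Russian Math. Surveys} 40 (1985).
\bibitem{Lau} A. Lau, Stochastic homogenization of coarse-grained elliptic equations, arXiv:2512.18469.
\bibitem{NSS} S. Neukamm, M. Sch\"affner, A. Schl\"omerkemper, Stochastic homogenization of nonconvex discrete energies with degenerate growth, arXiv:1606.06533.
\bibitem{RR} M. Ruf, T. Ruf, Stochastic homogenization of degenerate integral functionals and their Euler--Lagrange equations, arXiv:2109.13013.
\bibitem{RS} M. Ruf, M. Sch\"affner, New homogenization results for convex integral functionals and their Euler--Lagrange equations, arXiv:2303.15337.
\bibitem{ZP} V. V. Zhikov, A. L. Piatnitski, Homogenization of random singular structures and random measures, \emph{Izv. Math.} 70 (2006).
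\end{thebibliography}

\end{document}
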